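\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\TV}{\textnormal{\tiny TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Mixing time and cutoff for birth and death chains]{A short proof of the cutoff criterion for birth and death chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Saloff-Coste expressed the order of the mixing time of a birth and death chain, and the condition for a total variation cutoff, through two explicit functions of the rates. We give a short self-contained proof of their theorem. It rests on two moment bounds for the passage time to a median and on the Cauchy--Schwarz inequality. One argument covers continuous time and all lazy chains.
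\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

Let $K$ be an irreducible transition matrix on a finite set, with stationary distribution $\pi$. Two chains are attached to $K$: the continuous time chain, with semigroup $H_s=e^{-s(I-K)}$, and the $\delta$-lazy chain, with transition matrix $K_\delta=\delta I+(1-\delta)K$, where $\delta\in(0,1)$. If $P_s$ stands for $H_s$ or $K_\delta^s$, the total variation distance and the mixing time are
\[
 d(s)=\max_x\|P_s(x,\cdot)-\pi\|_{\TV},\qquad T(\epsilon)=\min\{s\ge 0\,|\,d(s)\le\epsilon\},
\]
where $\|\mu-\nu\|_{\TV}=\max_A|\mu(A)-\nu(A)|$ and $s$ is an integer for the lazy chain. When the two mixing times must be told apart, they are written $T^{(c)}$ and $T^{(\delta)}$.

From now on, $K$ is an irreducible birth and death chain on $\{0,\dots,n\}$, $n\ge1$, with rates $p_i=K(i,i+1)$, $q_i=K(i,i-1)$ and $r_i=K(i,i)$. Fix a median $m$ of $\pi$, so that $\pi([0,m])\ge1/2$ and $\pi([m,n])\ge1/2$. Following Chen and Saloff-Coste \cite{CS13}, define
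\begin{align}
 t&=\max\left\{\sum_{k=0}^{m-1}\frac{\pi([0,k])}{\pi(k)p_k},\ \sum_{k=m+1}^n\frac{\pi([k,n])}{\pi(k)q_k}\right\},\label{eq-t}\\
 \ell&=\max\left\{\max_{j<m}\sum_{k=j}^{m-1}\frac{\pi([0,j])}{\pi(k)p_k},\ \max_{j>m}\sum_{k=m+1}^j\frac{\pi([j,n])}{\pi(k)q_k}\right\},\label{eq-l}
\end{align}
with empty sums and maxima equal to $0$. The first theorem locates the mixing time.

\begin{thm}\label{t-mix}
Let either $T=T^{(c)}$ and $\kappa=1$, or $T=(1-\delta)T^{(\delta)}$ and $\kappa=\min\{1,2\delta\}$ with $\delta\in(0,1)$. Then, for every $\epsilon\in(0,1)$,
\begin{equation}\label{eq-window}
 t-\frac{6\sqrt{t\ell}}{1-\epsilon}\le T(\epsilon)\le t+\frac{5\sqrt{t\ell}}{\kappa\epsilon^2}
\end{equation}
and
\begin{equation}\label{eq-order}
 \left(\frac12-\epsilon\right)t\le T(\epsilon)\le\frac{6t}{\kappa\epsilon^2}.
\end{equation}
\end{thm}

For $\delta\ge1/2$, (\ref{eq-order}) is Theorem 1.1 of \cite{CS13} with better constants. The next statement is Theorem 1.2 of that paper, which goes back to Miclo \cite{M99}.

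\begin{thm}\label{t-gap}
The smallest non-zero eigenvalue $\lambda$ of $I-K$ satisfies
\[
 \frac1{4\ell}\le\lambda\le\frac2\ell.
\]
\end{thm}

A family $\cF=(K_n)_{n\ge1}$ gives rise to a family $\cF_c$ of continuous time chains and a family $\cF_\delta$ of $\delta$-lazy chains. Either one has a \emph{cutoff} if its mixing times satisfy $T_n(\epsilon)/T_n(\eta)\ra1$ for all $\epsilon,\eta\in(0,1)$. It has a $(u_n,b_n)$ cutoff if $b_n=o(u_n)$ and $|T_n(\epsilon)-u_n|=O(b_n)$ for each $\epsilon\in(0,1)$. Our purpose is to give a simple proof of the main result of \cite{CS13}, which is Theorem 1.3 there.

\begin{thm}\label{t-main}
For $n\ge1$, let $K_n$ be an irreducible birth and death chain on $\{0,\dots,n\}$, and define $t_n,\ell_n$ by \textnormal{(\ref{eq-t})--(\ref{eq-l})} using any median. Given $\epsilon\in(0,1/2)$ and $\delta\in(0,1)$, there is $C=C(\epsilon,\delta)>1$ such that $T_n^{(c)}(\epsilon)$ and $T_n^{(\delta)}(\epsilon)$ lie in $[t_n/C,Ct_n]$ for all $n$. For each $\delta\in(0,1)$, the following conditions are equivalent.
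\begin{itemize}
\item[(1)] $\cF_c$ has a cutoff.
\item[(2)] $\cF_\delta$ has a cutoff.
\item[(3)] $t_n/\ell_n\ra\infty$.
\end{itemize}
When they hold, $\cF_c$ has a $(t_n,\sqrt{t_n\ell_n})$ cutoff and $\cF_\delta$ has a $(t_n/(1-\delta),\sqrt{t_n\ell_n})$ cutoff.
\end{thm}

\begin{rem}
Two misprints in the arXiv version of \cite{CS13} are corrected above. Condition (3) is printed there as $t_n\ell_n\ra\infty$, which holds for every family by (\ref{eq-basic}) below; the intended ratio appears in Theorem 4.1 of that paper. Also, the upper bound on $T^{(\delta)}$ in its Theorem 1.1 lacks the factor $1-\delta$ that is present in its Theorem 3.1.
\end{rem}

The proof in \cite{CS13} combines a no-crossing coupling, the law of passage times from \cite{BS87} and a weighted Hardy inequality. It then appeals to the comparison of lazy and continuous time chains in \cite{CS13b}, and to the theorem of Ding, Lubetzky and Peres \cite{DLP10} that a cutoff occurs exactly when $\lambda_nT_n(1/4)\ra\infty$. That theorem, a total variation counterpart of \cite{DS06}, is itself proved by coupling, by the spectral representation of passage times and by comparing the passage times to different quantiles. Basu, Hermon and Peres \cite{BHP17} gave another proof, valid on trees, which goes through Starr's maximal inequality and the hitting times of large sets. Cutoff times and windows are studied further in \cite{CS15}, on the basis of \cite{DLP10}. The recent general criterion of Pedrotti and Salez \cite{PS26} has a short proof but a different hypothesis, namely a Poincar\'e inequality for the law of the process at positive times.

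From \cite{DLP10,BHP17} we keep the idea that the cutoff comes from the concentration of the passage time $\tau$ to a median. The cutoff time and the order of the window in Theorem \ref{t-main} are also known from these papers. The simplification lies in two points. First, a direct summation bounds the variance of $\tau$ from an endpoint by $2\ell t$, and its mean from stationarity by $2\ell$. Second, the latter bound and the Cauchy--Schwarz inequality show that the chain started at the median mixes in time $O(\ell)$. This replaces both the coupling and the maximal inequality, and it needs no monotonicity, so that $\delta<1/2$ is not a separate case. Neither the law of $\tau$ nor Hardy's inequality enters the proof of Theorem \ref{t-main}. Besides elementary inequalities, we take for granted only the Markov property and the spectral theorem for symmetric matrices.

Section \ref{s-back} fixes the notation and proves the standard facts that are needed. Section \ref{s-bounds} contains the proofs of Theorems \ref{t-mix} and \ref{t-main}, and Section \ref{s-ex} gives two examples. The lower bound in Theorem \ref{t-gap}, which is used nowhere else, is proved in the appendix.

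\section{Background}\label{s-back}

\subsection{Notation}
The matrix $K_\delta$ is again a birth and death chain with stationary distribution $\pi$. Its holding rates are at least $\delta$, and its constants $t,\ell$ are those of $K$ divided by $1-\delta$. It is therefore enough to prove (\ref{eq-window})--(\ref{eq-order}) for the mixing time $T$ of $P_s$ in the following two cases, which we treat together.
\begin{itemize}
\item[(C)] $P_s=H_s$ for real $s\ge0$, and $\kappa=1$.
\item[(D)] $P_s=K^s$ for integer $s\ge0$, with $\min_ir_i\ge\delta$ and $\kappa=\min\{1,2\delta\}$.
\end{itemize}
The reflection $i\mapsto n-i$ exchanges the two entries in (\ref{eq-t}) and in (\ref{eq-l}), so computations are done only to the left of $m$. Put
\[
 c_k=\pi(k)p_k=\pi(k+1)q_{k+1},\qquad F_k=\pi([0,k]),\qquad R_k=\sum_{j=k}^{m-1}\frac1{c_j},\qquad b=\sqrt{t\ell}.
\]
Each of the $n$ summands in (\ref{eq-t}) is at least $1$, and $F_k$ increases with $k$. Together with (\ref{eq-l}), this gives
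\begin{equation}\label{eq-basic}
 t\ge n/2,\qquad 1\le\ell\le b\le t,\qquad F_kR_k\le\ell\quad\text{for }k<m.
\end{equation}

\subsection{Spectral estimates}
The operator $L=I-K$ is self-adjoint and non-negative on $L^2(\pi)$, with quadratic form
\[
 \cE(f)=\langle Lf,f\rangle_\pi=\sum_{k=0}^{n-1}c_k\big(f(k)-f(k+1)\big)^2,
\]
and $\lambda$ is the minimum of $\cE(f)/\Var_\pi(f)$ over non-constant $f$. Both parts of the next lemma are standard; see \cite[Chapter 12]{LP17} for the second.

\begin{lem}\label{l-spec}
In cases \textnormal{(C)} and \textnormal{(D)},
\begin{itemize}
\item[(1)] $\cE(P_sf)\le\Var_\pi(f)/(\kappa s)$ for all $f$ and $s>0$;
\item[(2)] $T(\epsilon)\ge(\lambda^{-1}-1)\log\frac1{2\epsilon}$ for $\epsilon\in(0,1/2)$.
\end{itemize}
\end{lem}

\begin{proof}
For (1), expand $f$ in eigenfunctions of $L$ and let $\mu>0$ be an eigenvalue. In case (C), use $\mu e^{-2\mu s}\le1/s$. In case (D), $K-\delta I$ is non-negative with row sums $1-\delta$, so $\beta=1-\mu$ satisfies $1+\beta\ge2\delta\ge\kappa$. Hence
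\[
 \kappa s\mu\beta^{2s}\le s(1-\beta^2)\beta^{2s}\le(1-\beta^2)\sum_{j=0}^{s-1}\beta^{2j}\le1.
\]
For (2), we may assume $\lambda<1$. Take $f$ with $Lf=\lambda f$ and $\max|f|=1$. As $\pi(f)=0$, we have $2d(s)\ge\max|P_sf|\ge(1-\lambda)^s\ge e^{-s\lambda/(1-\lambda)}$.
\end{proof}

\subsection{First passage times}
Let $(X_s)$ be the chain with kernel $P_s$ and let $\tau$ be the first time $s\ge0$ at which $X_s=m$. Set $Gg(x)=\bE_x\int_0^\tau g(X_s)\,ds$, where in case (D) the integral means the sum over $0\le s<\tau$. By conditioning on the first step, $f=Gg$ satisfies $f(m)=0$ and $Lf=g$ off $m$. For any $f$, the sum $\sum_{y\le k}\pi(y)Lf(y)$ telescopes to $c_k(f(k)-f(k+1))$. Thus these equations have a unique solution, and
\begin{equation}\label{eq-green}
 Gg(x)=\sum_{k=x}^{m-1}\frac1{c_k}\sum_{y\le k}\pi(y)g(y),\qquad x\le m.
\end{equation}
In particular, $h(x):=\bE_x\tau=G\mathbf{1}(x)$ equals $\sum_{k=x}^{m-1}F_k/c_k$ for $x\le m$, and
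\[
 t=\max\{h(0),h(n)\}=\max_xh(x).
\]

\section{Bounds for the mixing time and the cutoff}\label{s-bounds}

Throughout this section, we are in case (C) or (D). We estimate the moments of $\tau$, deduce the two sides of Theorem \ref{t-mix}, and then turn to the cutoff.

\subsection{Moments of the passage time}
Estimates of the following kind, with a multiple of $1/\lambda$ in place of $\ell$, occur in \cite{DLP10,BHP17}. Here they are read off from (\ref{eq-green}).

\begin{prop}\label{p-moments}
One has $\bE_\pi\tau\le2\ell$ and $\max\{\Var_0\tau,\Var_n\tau\}\le2\ell t$.
\end{prop}

\begin{proof}
The indices $j,k,y$ range over $\{0,\dots,m-1\}$. Exchanging the order of summation gives
\begin{equation}\label{eq-partial}
 \sum_{y\le k}\pi(y)h(y)=\sum_j\frac{F_{j\wedge k}F_j}{c_j},\qquad j\wedge k=\min\{j,k\}.
\end{equation}
Take $k=m-1$. Since $F_j^2\le2\sum_{y\le j}\pi(y)F_y$, we get from (\ref{eq-basic})
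\[
 \sum_y\pi(y)h(y)=\sum_j\frac{F_j^2}{c_j}\le2\sum_y\pi(y)F_yR_y\le2\ell\,\pi([0,m-1]).
\]
Adding the reflected inequality yields $\bE_\pi\tau\le2\ell$.

Next, $\tau^2\le2\int_0^\tau(\tau-s)\,ds$ in both cases, so $\bE_0\tau^2\le2Gh(0)$ by the Markov property (this is Kac's moment formula). Insert (\ref{eq-partial}) into (\ref{eq-green}) and symmetrize in $j,k$ to obtain
\[
 2Gh(0)=\sum_{j,k}\frac{F_{j\wedge k}(F_j+F_k)}{c_jc_k}
 =\sum_{j,k}\frac{F_jF_k+F_{j\wedge k}^2}{c_jc_k}
 \le h(0)^2+2\sum_j\frac{F_j}{c_j}F_jR_j.
\]
By (\ref{eq-basic}), $\Var_0\tau\le2\ell h(0)\le2\ell t$. The bound for $\Var_n\tau$ follows by reflection.
\end{proof}

The chain started at $0$ visits every $x<m$ before it reaches $m$, and likewise on the right. Hence $\bP_x(\tau>u)$ is largest at $x=0$ or $x=n$, and Chebyshev's inequality gives
\begin{equation}\label{eq-tail}
 \bP_x(\tau>t+ab)\le2/a^2,\qquad\forall\,0\le x\le n,\ a>0.
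\end{equation}

\subsection{An upper bound on the mixing time}
The next proposition is the key step. Its proof uses the classical extremal property of mean hitting times \cite[Chapter 3]{AF}. Bounds on mixing by $\max_x\bE_\pi\tau_x$, with $\tau_x$ the hitting time of $x$, are well known \cite[Chapter 10]{LP17}. What matters here is that only the median is involved.

\begin{prop}\label{p-median}
For $s>0$, $\|P_s(m,\cdot)-\pi\|_{\TV}\le\sqrt{\ell/(2\kappa s)}$.
\end{prop}

\begin{proof}
As $Lh=1$ off $m$, we have $\langle Lh,g\rangle_\pi=\pi(g)$ whenever $g(m)=0$. In particular, $\cE(h)=\pi(h)=\bE_\pi\tau\le2\ell$. Apply this with $g=P_s\mathbf{1}_A-P_s(m,A)$, where $A$ is any set of states. The Cauchy--Schwarz inequality for $\cE$ and Lemma \ref{l-spec}(1) give
\[
 \big(\pi(A)-P_s(m,A)\big)^2=\langle Lh,g\rangle_\pi^2\le\cE(h)\,\cE(P_s\mathbf{1}_A)\le2\ell\cdot\frac1{4\kappa s}.\qedhere
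\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-mix} (upper bounds)]
Let $a=2/(\kappa\epsilon^2)$ and $s=\lceil t+2ab\rceil$. On the event $\{\tau\le t+ab\}$, the chain restarts from $m$ with time $s-\tau\ge ab\ge a\ell$ still to run. By the strong Markov property, (\ref{eq-tail}) and Proposition \ref{p-median},
\[
 d(s)\le\frac2{a^2}+\frac1{\sqrt{2\kappa a}}\le\frac\epsilon2+\frac\epsilon2.
\]
Since $1\le b\le t$, it follows that $T(\epsilon)\le s\le t+5b/(\kappa\epsilon^2)\le6t/(\kappa\epsilon^2)$.
\end{proof}

\subsection{A lower bound on the mixing time}
Both lower bounds express the fact that a chain close to equilibrium soon hits $m$. The argument for (\ref{eq-order}) is the usual one for hitting times of large sets; see \cite{A82,PS15}.

\begin{proof}[Proof of Theorem \ref{t-mix} (lower bounds)]
By reflection, assume that $\bE_0\tau=t$. Let $s=T(\epsilon)$. The chain cannot jump over $m$, so $\bP_0(\tau\le s)\ge P_s(0,[m,n])\ge1/2-\epsilon$. The Markov property at time $s$ then gives
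\[
 t\le s+\bP_0(\tau>s)\max_xh(x)\le s+(1/2+\epsilon)t,
\]
which is the lower bound in (\ref{eq-order}).

Now let $a=3/(1-\epsilon)$. By the Markov property at time $s$, the bound $d(s)\le\epsilon$ and Markov's inequality,
\[
 \bP_0(\tau>s+ab)\le\epsilon+\bP_\pi(\tau>ab)\le\epsilon+\frac{2\ell}{ab}\le\epsilon+\frac2a=1-\frac1a.
\]
On the other hand, $\bP_0(\tau>t-ab)\ge1-2/a^2>1-1/a$ by Chebyshev's inequality. Therefore $s+ab>t-ab$, which is the lower bound in (\ref{eq-window}).
\end{proof}

\subsection{The spectral gap and the cutoff}
Only the easy half of Theorem \ref{t-gap} is needed for the cutoff. It comes from the test function of \cite{M72,M99}.

\begin{proof}[Proof of Theorem \ref{t-gap} (upper bound)]
By reflection, assume that $\ell=F_jR_j$ for some $j<m$. Let $f(x)=R_{\max\{x,j\}}$ for $x<m$ and $f(x)=0$ for $x\ge m$. Then $\cE(f)=R_j$ and $\pi(f^2)\ge F_jR_j^2$. The support of $f$ has mass at most $1/2$, so $\pi(f)^2\le\pi(f^2)/2$ by the Cauchy--Schwarz inequality. Thus $\Var_\pi(f)\ge F_jR_j^2/2$ and $\lambda\le2/\ell$.
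\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
The first assertion is contained in (\ref{eq-order}). If (3) holds, then $\sqrt{t_n\ell_n}=o(t_n)$, and (\ref{eq-window}) gives (1), (2) and the stated cutoff times and windows.

Conversely, assume (1) or (2). Replacing $K_n$ by its $\delta$-lazy version does not change $t_n/\ell_n$, so we may suppose that the family with a cutoff is in case (C) or (D). Fix $\epsilon\in(0,1/4)$. By Lemma \ref{l-spec}(2), the bound $\lambda_n\le2/\ell_n$ and (\ref{eq-order}),
\[
 \left(\frac{\ell_n}2-1\right)\log\frac1{2\epsilon}\le T_n(\epsilon)=(1+o(1))\,T_n(1/4)\le(1+o(1))\frac{96\,t_n}\kappa.
\]
As $t_n\ge n/2$, this shows that $\limsup_n\ell_n/t_n\le192/(\kappa\log\frac1{2\epsilon})$. Letting $\epsilon\ra0$ proves (3).
\end{proof}

\section{Examples}\label{s-ex}

Two familiar families illustrate the two outcomes of Theorem \ref{t-main}.

\begin{ex}[Simple random walks]
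Let $p_i=q_{i+1}=1/2$ for $0\le i<n$ and take $m=\lceil n/2\rceil$. Here $\pi$ is uniform, $t_n=m(m+1)$ and $\ell_n=\max_{j<m}2(j+1)(m-j)\ge m^2/2$. For $\epsilon<1/2$ the mixing times have order $n^2$, and there is no cutoff.
\end{ex}

\begin{ex}[Biased random walks]
Fix $p\in(1/2,1)$, put $q=1-p$ and $\rho=q/p$, and let $p_i=p$, $q_{i+1}=q$ for $0\le i<n$. Then $F_k\le\rho^{n-k}$, so $n-m$ is bounded, and so are the second entries in (\ref{eq-t}) and (\ref{eq-l}). For $j\le k<m$, we have $F_j/c_k=\rho^{k-j}(1-\rho^{j+1})/(p-q)$. Hence $t_n=n/(p-q)+O(1)$ and $\ell_n=O(1)$, and $\cF_c$ has a $(n/(p-q),\sqrt n)$ cutoff.
\end{ex}

\appendix

\section{The lower bound on the spectral gap}

We complete Theorem \ref{t-gap} by applying (\ref{eq-green}) to a square root weight. This choice of weight is due to Muckenhoupt \cite{M72}, and is used for birth and death chains by Miclo \cite{M99} and M.-F. Chen \cite{C10}.

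\begin{proof}[Proof of Theorem \ref{t-gap} (lower bound)]
Let $Lf=\lambda f$ with $f\ne0$, and choose the sign so that $f(m)\le0$. Since $\pi(f)=0$, $f$ is positive somewhere, and by reflection we may assume that this happens to the left of $m$. Put $w(y)=F_y^{-1/2}$ and scale $f$ so that $f\le w$ on $[0,m-1]$, with equality at some $x<m$.

Note that $(u-v)/\sqrt u\le2(\sqrt u-\sqrt v)$ for $0\le v<u$. We use this first for consecutive values of $F$, and then for consecutive values of $R$. With (\ref{eq-green}) and (\ref{eq-basic}), it gives
\[
 Gw(x)\le2\sum_{k=x}^{m-1}\frac{\sqrt{F_k}}{c_k}\le2\sqrt\ell\sum_{k=x}^{m-1}\frac{R_k-R_{k+1}}{\sqrt{R_k}}\le4\sqrt{\ell R_x}\le4\ell\,w(x).
\]
The function $f-f(m)$ vanishes at $m$ and is mapped to $\lambda f$ by $L$, so it equals $\lambda Gf$. Therefore
\[
 w(x)=f(x)\le f(x)-f(m)=\lambda Gf(x)\le\lambda Gw(x)\le4\ell\lambda\,w(x),
\]
and $\lambda\ge1/(4\ell)$.
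\end{proof}

\end{document}
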